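\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\Av}{\mathcal E}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}

\title[Low-lying zeros weighted by products of $L$-values]
{Low-lying zeros of symmetric power $L$-functions weighted by products of special $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

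\begin{document}

\begin{abstract}
Sugiyama conjectured that a weight can change the density of low-lying zeros of a family of $L$-functions only if it contains their central value. We show unconditionally that this is false as stated. For every $r\ge2$, the non-central value $L(\frac1{2r},f)$ changes the density for $L(s,\Sym^r f)$, from orthogonal to symplectic when $r$ is odd.

Under GRH we prove a corrected form of the conjecture for products of real powers of symmetric power $L$-values of Hilbert modular forms. For test functions of restricted support, the density is unchanged if the points of evaluation are far from $1/2$ on the scale of the mean spacing. Otherwise the weight removes exactly $K$ zeros, where $K$ is the total exponent of the near-central values of the $L$-function in question. At the central point itself we need a lower bound for the mean of the weight, which we prove for powers of $L(\frac12,\pi)$ and of $L(\frac12,\Sym^2\pi)$. The method applies to general families and needs no asymptotic formula for high moments.

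An appendix gives an unconditional counterexample with no restriction on the support.
\end{abstract}

\maketitle

\section{Introduction}

Little is known about the zeros of a single $L$-function near the central point, but their average behaviour in a family is expected to be universal. The Density Conjecture of Katz and Sarnak \cite{KS} predicts that it is governed by a classical compact group. The densities relevant here are
\[
W({\rm Sp})(x)=1-\frac{\sin2\pi x}{2\pi x},\qquad W({\rm O})(x)=1+\tfrac12\delta_0(x),\qquad W({\rm U})(x)=1 .
\]
For restricted test functions, the prediction was confirmed for modular $L$-functions by Iwaniec, Luo and Sarnak \cite{ILS}, and for their symmetric powers by Ricotta and Royer \cite{RR}.

Kowalski, Saha and Tsimerman \cite{KST} and Knightly and Reno \cite{KR} found that weighting by central values can alter the density. Sugiyama \cite{S} let the point of evaluation move, saw a change only at the centre, and conjectured that this is a general rule. The rule has since been verified for the weight $|L(\sigma)|^2$ in unitary families \cite{SS1,SS2}; see also \cite{IS}. Fazzari \cite{F1} conjectured the exact density for each integral power of the central value. For restricted support, his formula is known for $|\zeta|^2$ and $|\zeta|^4$ by Bettin and Fazzari \cite{BF}, and for $L(\frac12,\pi)^k$ with $k\le3$ by Wei, Yang and Zhao \cite{WYZ}. These proofs evaluate a twisted moment of the weight, so they are confined to small degrees and small integral exponents.

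In this article we disprove Sugiyama's conjecture in its original form, and prove under GRH a corrected form for all degrees and for real exponents.

\subsection{The weighted density conjecture for symmetric powers}
We keep the setting of \cite{S}. Let $F$ be a totally real field in which $2$ splits completely, and fix even weights $l_v\ge6$ at its infinite places. For a prime ideal $\gq$, let $\Pi^*_{\rm cus}(l,\gq)$ be the set of cuspidal representations of ${\rm PGL}_2(\mathbb A_F)$ of weight $l$ and conductor $\gq$. All symmetric powers of such a $\pi$ are automorphic and cuspidal \cite{NT}. Our $L$-functions do not include archimedean factors.

Fix $r\ge1$ and put $Q=\N\gq^{\,r}$. A \emph{test function} is a real even Schwartz function $\phi$ whose Fourier transform $\hat\phi(u)=\int\phi(x)e^{-2\pi ixu}dx$ has compact support. Set
\[
D(\pi,\phi)=\sum_{\gamma}\phi\Big(\frac{\log Q}{2\pi}\gamma\Big),\qquad
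\|\phi\|_{1/2}^2=\int_\RR|u|\,\hat\phi(u)^2du ,
\]
where $\frac12+i\gamma$ runs over the non-trivial zeros of $L(s,\Sym^r\pi)$. Let $W_r$ be $W({\rm Sp})$ for even $r$ and $W({\rm O})$ for odd $r$. We write $\Av$ for the average over the family, and $\Av_w(A)=\Av(wA)/\Av(w)$.

\begin{thm}[{\cite[Theorem 1.2]{S}}]\label{old}
Let $w=L(\sigma,\Sym^2\pi)/L(1,\Sym^2\pi)$ with $\frac12\le\sigma\le1$, and let $\supp\hat\phi$ be sufficiently small. Then
\[
\lim_{\N\gq\to\infty}\Av_w(D(\cdot,\phi))=\int_\RR\phi W_r+\delta\big(r=2,\ \sigma=\tfrac12\big)\Big\{-\phi(0)+2\int_\RR|u|\hat\phi(u)du\Big\}.
\]
\end{thm}

\begin{conj}[{\cite[Conjecture 1.3]{S}}]\label{conj}
Suppose that a family $\{L(s,\Pi)\}$ has a one-level density both with and without a complex-valued weight $w$. Then the two densities can differ only if $w_\Pi$ essentially contains $L(\frac12,\Pi)$.
\end{conj}

Our first result is an unconditional counterexample. Take $F=\mathbb Q$, let $H_l^*(q)$ be the set of newforms of weight $l$ and prime level $q$, and let $\omega_q(f)$ be the harmonic weight, which is proportional to $L(1,\Sym^2f)^{-1}$.

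\begin{thm}\label{counter}
Let $l\in\{6,8,10,14\}$, $r\ge2$, $\sigma>0$ and $w=\omega_q(f)L(\sigma,f)$. If $\supp\hat\phi\subset(-\frac1{3r^2},\frac1{3r^2})$, then
\[
\lim_{q\to\infty}\Av_w(D(\cdot,\phi))=
\begin{cases}
\int_\RR\phi W_r&(\sigma>\frac1{2r}),\\[1mm]
\int_\RR\phi W_r-\phi(0)&(\sigma=\frac1{2r}),\\[1mm]
-\infty&(\sigma<\frac1{2r},\ \hat\phi\ge0,\ \phi\ne0).
\end{cases}
\]
For odd $r$, the middle value is $\int_\RR\phi W({\rm Sp})$.
\end{thm}

The weight $L(\frac1{2r},f)$ is a non-central value of a different $L$-function. Under GRH it never vanishes, whereas for odd $r$ the sign forces $L(\frac12,\Sym^rf)=0$ for about half of the forms. So it cannot be regarded as a multiple of the central value. Theorem \ref{zeta} gives a similar example in which both densities exist for all test functions.

Conjecture \ref{conj} allows these weights, but they are not non-negative. We now turn to
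\begin{equation}\label{weight}
w=\prod_{j=1}^J|L(\sigma_j,\Sym^{m_j}\pi)|^{k_j}\qquad(m_j\ge1,\ k_j\in\RR).
\end{equation}
The points $\sigma_j\ge\frac12$ may vary with $\gq$, and we suppose that
\[
a_j=\lim_{\N\gq\to\infty}(\sigma_j-\tfrac12)\log Q\in[0,\infty]
\]
exists. A negative exponent is allowed only at a fixed point $\sigma_j>\frac12$. We call $w$ \emph{non-degenerate} if $\Av(w)$ is at least of the order predicted by its Euler product; see \eqref{nondeg}. Our main result is the following.

\begin{thm}\label{main}
Assume GRH for the symmetric power $L$-functions of the family. There is $\beta>0$, depending only on $F$, $l$ and $r$, such that the following hold for every weight \eqref{weight} and all test functions with $\supp\hat\phi\subset(-\beta,\beta)$.
\begin{enumerate}
\item If all $a_j=\infty$, then $\Av_w(D(\cdot,\phi))\to\int_\RR\phi W_r$.
\item The weight $w$ is non-degenerate if all $a_j>0$. It remains so after multiplication by $L(\frac12,\pi)^k$, or by $L(\frac12,\Sym^2\pi)^k$, for any real $k>0$.
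\item If $w$ is non-degenerate, then
\[
\limsup_{\N\gq\to\infty}\Av_w\bigg(\Big|D(\cdot,\phi)-\int_\RR\phi W_r+\sum_{m_j=r}k_j\int_\RR\hat\phi(u)e^{-a_j|u|}du\Big|^2\bigg)\le C\|\phi\|_{1/2}^2,
\]
with $C$ independent of $\phi$. Terms with $a_j=\infty$ are read as $0$.
\item If $w$ is non-degenerate and the weighted density $W_w$ exists along some sequence of levels, then
\[
\lim_{\lambda\to\infty}\int_\RR\phi\Big(\frac x\lambda\Big)(W_w-W_r)(x)\,dx=-K\phi(0),\qquad
K=\sum_{m_j=r,\ a_j<\infty}k_j .
\]
\end{enumerate}
\end{thm}

Part (4) says that $W_w-W_r$ has total mass $-K$. Together with (1) and (2), it gives an exact meaning to the word ``essentially'' in Conjecture \ref{conj}.

\begin{cor}
Assume GRH. Let $w=|L(\sigma,\Sym^r\pi)|^k$ with $k>0$ and $(\sigma-\frac12)\log Q\to a$. Suppose that $a>0$, or that $\sigma=\frac12$ and $r\le2$. Then $\Av_w(D(\cdot,\phi))\to\int\phi W_r$ for all $\phi$ as above if and only if $a=\infty$.
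\end{cor}

We add some remarks. Fazzari's conjectural densities satisfy $\int(W_G^k-W_G)=-k$, so (4) confirms this feature of his conjecture for every $k$ when $r\le2$. The deficit is also visible for individual $\pi$. Let $\hat\phi$ be a smooth version of $c/|u|$ on $\varepsilon^2<|u|<\varepsilon$, with $\phi(0)=1$. Then $\|\phi\|_{1/2}\to0$ as $\varepsilon\to0$, and (3) shows that $D(\pi,\phi)-\int\phi W_r$ is close to $-K$ outside a set of small weight. For fixed $\sigma_j>\frac12$, part (1) extends to every test function for which the Density Conjecture holds with local conditions (Proposition \ref{allsupp}).

Three questions remain open. We do not determine the exact shape of $W_w$ when some $a_j$ is finite. We do not prove non-degeneracy for $L(\frac12,\Sym^m\pi)$ with $m\ge3$, which would imply a non-vanishing theorem. For near-central values of $\Sym^m$ with $m\ne r$, we show that the total mass is unchanged, but not that $W_w=W_r$. This equality is not to be expected for large support, since $L(\frac12,\pi)$ selects the root number of every odd symmetric power.

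\subsection{Framework}
In \S\ref{equi} we factor the weight as a short Euler product times a contribution of the nearby zeros, in the spirit of \cite{GHK}. We cannot evaluate the second factor, but we bound it outside a negligible set by Harper's refinement \cite{H} of Soundararajan's method \cite{So}. Truncated exponentials are used as in \cite{RS,LR}, and the lower bound at the centre follows the principle of \cite{HS}. Fazzari \cite{F2} earlier studied $\log|\zeta|$ under the weight $|\zeta|^{2k}$ assuming RH.

In \S\ref{zeros} we see that the short Euler product shifts the mean of $D(\pi,\phi)$ by an explicit amount, while the unknown factor moves it by $O(\|\phi\|_{1/2})$. The explicit shift is unbounded with respect to this norm, so it cannot be cancelled. This use of a dilation-invariant norm is suggested by the rigidity argument of Ghosh and Peres \cite{GP}. Theorem \ref{counter} is independent of this machinery. It rests on the fact that $L(\sigma,f)$ gives $\lambda_f(p^r)$ the mean $p^{-r\sigma}$. Appendix \ref{app} treats the Riemann zeta function.

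\subsection{Notation}
The symbol $\delta({\rm P})$ is $1$ or $0$ according as ${\rm P}$ holds or not. The polynomials $X_n(2\cos\theta)=\sin((n+1)\theta)/\sin\theta$ are orthonormal for the Sato--Tate measure $\mu_{\rm ST}$. For $\gp\ne\gq$ the Hecke eigenvalues are $\lambda_\pi(\gp^n)=X_n(2\cos\theta_\gp)$ with $\theta_\gp$ real \cite{B}. We put $\LL=\log Q$. We fix a smooth function $V$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\section{Equidistribution weighted by products of $L$-values}\label{equi}

\subsection{Families}
We work in a general setting. Fix a number field $F$ and a finite set of labels $\tau$, one of which is $\tau_0$. For a sequence $Q\to\infty$, let $\mathcal F_Q$ be finite sets with averages $\Av$. We make three assumptions.

\smallskip\noindent(A1) To $\pi\in\mathcal F_Q$ and $\tau$ is attached an $L$-function in the sense of \cite[\S5.1]{IK}, with
\[
\log L(s,\pi,\tau)=\sum_{\gp}\sum_{\nu\ge1}\frac{a_\tau(\pi,\gp^\nu)}{\nu\,\N\gp^{\nu s}},\qquad a_\tau(\pi,\gp^\nu)=O(1).
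\]
It has boundedly many gamma factors, whose shifts have non-negative real part. Its completion is entire and satisfies GRH. Its analytic conductor is $Q^{O(1)}$, and is $Q^{1+o(1)}$ if $\tau=\tau_0$.

\smallskip\noindent(A2) Put $\xi_\tau(\gp^\nu)=\Re a_\tau(\pi,\gp^\nu)$. There are uniformly bounded random variables, denoted by the same symbols, which do not depend on $Q$ and are independent for distinct $\gp$, such that
\[
\Av(H)=\EE(H)+O(Q^{-\eta}\hgt(H))
\]
for every polynomial $H$ in the $\xi_\tau(\gp^\nu)$. Here $\eta>0$ and $A(\tau)>0$ are constants, and $\hgt(H)$ is obtained from $H$ by taking absolute values of the coefficients and replacing $\xi_\tau(\gp^\nu)$ by $\N\gp^{\nu A(\tau)}$. Note that $\hgt$ is subadditive and submultiplicative.

\smallskip\noindent(A3) We have $\EE\,\xi_\tau(\gp)\ll\N\gp^{-1}$ and, for some constants $\kappa(\tau)$ and $\epsilon$,
\[
\EE(\xi_\tau(\gp)\xi_{\tau_0}(\gp))=\kappa(\tau)+O(\N\gp^{-1/2}),\qquad
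\EE\,\xi_{\tau_0}(\gp^2)=\epsilon+O(\N\gp^{-1/2}).
\]

For example, under GRH the non-principal Dirichlet characters to a prime modulus satisfy these conditions with $\kappa=\frac12$ and $\epsilon=0$.

A \emph{weight} is a product $w=\prod_j|L(\sigma_j,\pi,\tau_j)|^{k_j}$ subject to the conventions following \eqref{weight}. Its Euler factor is
\[
w_\gp=\exp\Big(\sum_jk_j\sum_{\nu\ge1}\frac{\xi_{\tau_j}(\gp^\nu)}{\nu\,\N\gp^{\nu\sigma_j}}\Big),
\]
and $w$ is \emph{non-degenerate} if
\begin{equation}\label{nondeg}
\Av(w)\gg\mathcal M(w):=\prod_{\N\gp\le Q}\EE(w_\gp).
\end{equation}

\begin{lem}\label{hilbert}
Under GRH, the family $\Pi^*_{\rm cus}(l,\gq)$ satisfies {\rm(A1)--(A3)} for any finite set of symmetric powers, with $\tau_0=\Sym^r$, $\kappa(\Sym^m)=\delta(m=r)$ and $\epsilon=(-1)^r$. The constants $\eta$ and $A(\tau_0)$ depend only on $F$, $l$ and $r$.
\end{lem}

\begin{proof}
Condition (A1) follows from \cite{NT,B} and the local factors in \cite[\S3.1]{S}. By \cite[Corollary 2.11]{S} with $z=1$, there are $A>0$ and $0<\eta_0\le1$ such that
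\[
\Av(\lambda_\pi(\ga))=\delta(\ga=\square)\N\ga^{-1/2}+O(\N\ga^{A}\N\gq^{-\eta_0})\qquad(\gq\nmid\ga).
\]
The main term is the expectation for independent angles $\theta_\gp$ with laws
\[
\mu_\gp=(1-\N\gp^{-2})L_\gp(1,\Sym^2)\mu_{\rm ST}=(1+O(\N\gp^{-1}))\mu_{\rm ST}.
\]
We take $\xi_m(\gp^\nu)=X_m(2\cos\nu\theta_\gp)$. A product $\prod_i\xi_{m_i}(\gp^{\nu_i})$ is a polynomial in $2\cos\theta_\gp$ of degree $n=\sum m_i\nu_i$, bounded by $2^n$. Its coefficients in the basis $X_0,\dots,X_n$ therefore have absolute sum at most $(n+1)2^n\le\N\gp^{2n}$. This gives (A2) with $A(\Sym^m)=(A+2)m$ and $\eta=\eta_0/r$. For monomials involving $\gq$ the estimate is trivial. Finally (A3) follows from orthonormality and
\begin{equation}\label{adams}
X_r(2\cos2\theta)=\sum_{j=0}^r(-1)^{r-j}X_{2j}(2\cos\theta).\qedhere
\end{equation}
\end{proof}

\subsection{Approximation of $L$-values}
Put $g(u)=\min\{1,\max\{0,2-2u\}\}$. For $3\le x\le Q$, define
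\begin{align*}
P_x(\sigma,\tau)&=\sum_{\gp,\nu}\frac{\xi_\tau(\gp^\nu)}{\nu\,\N\gp^{\nu\sigma}}\,g\Big(\frac{\nu\log\N\gp}{\log x}\Big),\\
T_x(\tau)&=-\sum_{\gp,\nu}\frac{\xi_\tau(\gp^\nu)}{\N\gp^{\nu(1/2+4/\log x)}}\frac{\log\N\gp}{\log x}\,g\Big(\frac{\nu\log\N\gp}{\log x}\Big).
\end{align*}

\begin{lem}\label{approx}
There are constants $C_0$ and $C$ such that $Y_x(\tau):=T_x(\tau)+C_0\LL/\log x\ge1$ and, with $b=(\sigma-\frac12)\log x$,
\begin{align*}
\log|L(\sigma,\pi,\tau)|-P_x(\sigma,\tau)&\le CY_x(\tau)&&(b\ge0),\\
\big|\log|L(\sigma,\pi,\tau)|-P_x(\sigma,\tau)\big|&\le C(1+b^{-2})e^{-b/2}Y_x(\tau)&&(b>0).
\end{align*}
\end{lem}

\begin{proof}
Integrate $-\frac{L'}L(s+z)(x^z-x^{z/2})z^{-2}$ along a vertical line and move the line to the left. For real $s>\frac12$ this gives Selberg's formula
\begin{equation}\label{selberg}
-\frac{L'}L(s)=\sum_{\gp,\nu}\frac{a_\tau(\pi,\gp^\nu)\log\N\gp}{\N\gp^{\nu s}}g\Big(\frac{\nu\log\N\gp}{\log x}\Big)+\frac2{\log x}\sum_\rho\frac{x^{\rho-s}-x^{(\rho-s)/2}}{(\rho-s)^2},
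\end{equation}
where $\rho$ runs over all zeros, including the trivial ones.

Let $s_0=\frac12+4/\log x$ and $\Sigma=\sum_\gamma4/(16+\gamma^2\log^2x)$. The Hadamard product gives $\Re\frac{L'}L(s_0)=\Sigma\log x+O(\LL)$. At $s=s_0$, the last term of \eqref{selberg} is at most $e^{-2}\Sigma\log x+O(1)$ in absolute value. Hence $(1-e^{-2})\Sigma\le T_x(\tau)+O(\LL/\log x)$. For large $C_0$ we obtain $Y_x(\tau)\ge1$ and
\begin{equation}\label{count}
\sum_\rho\big(1+|\tfrac12-\rho|^2\log^2x\big)^{-1}\le4\Sigma+O(1)\ll Y_x(\tau).
\end{equation}

For $\sigma>\frac12$, integration of \eqref{selberg} over $s\ge\sigma$ yields
\[
\log|L(\sigma,\pi,\tau)|=P_x(\sigma,\tau)+\sum_\rho\Re G\big((\sigma-\rho)\log x\big),
\]
where
\[
G(z)=2\int_0^\infty\frac{e^{-(z+u)}-e^{-(z+u)/2}}{(z+u)^2}\,du .
\]
For $\Re z>0$ we have $|G(z)|\le6e^{-\Re z/2}|z|^{-2}$, and $G(z)=\log z+O(1)$ if $|z|\le1$. Thus $\Re G(z)\le C'(1+|z|^2)^{-1}$. If $\Re z\ge b$, then also $|G(z)|\le6(1+b^{-2})e^{-b/2}(1+|z|^2)^{-1}$. Both assertions follow from \eqref{count}, the case $b=0$ by continuity.
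\end{proof}

\subsection{Comparison with a random Euler product}
Fix a weight $w$ and an auxiliary weight $w^\circ$, which is needed only in \S\ref{central}. Let $w^*$ denote any of $1$, $w$, $w^\circ$. Let $B$ be a large parameter. All statements below hold for $B$ sufficiently large and $Q\ge Q_0(B)$. Implied constants may depend on the family and the weights, but depend on $B$ only when indicated.

Put $B_i=2^iB$ and $x_i=Q^{1/B_i}$, and let $I$ be the largest index with $x_I\ge\log\LL$. Then $x_I<(\log\LL)^2$ and $B_I\asymp\LL/\log\log\LL$. For $0\le i<I$, the $i$th \emph{block} consists of the primes with $x_{i+1}<\N\gp\le x_i$. The $I$th block consists of those with $\N\gp\le x_I$. For a sum $S$ over prime powers, $S_\gp$ and $S^{(i)}$ denote its parts belonging to $\gp$ and to the $i$th block.

From now on we omit from $P_x$ and $T_x$ the terms with $\nu>\nu_0:=\lfloor B^{1/10}\rfloor$. This changes them by $O(2^{-\nu_0/2})=O(1/B)$. Put
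\[
P=\sum_jk_jP_{x_0}(\sigma_j,\tau_j),\qquad U_i=\sum_j\big(k_jP_{x_i}(\sigma_j,\tau_j)+C_1T_{x_i}(\tau_j)\big),
\]
and define $P^*$ and $U_i^*$ from $w^*$ in the same way. For a large constant $C_1$, Lemma \ref{approx} gives
\begin{equation}\label{upper}
w^*\le\exp(U_i^*+O(B_i))\qquad(0\le i\le I).
\end{equation}
For negative exponents we have used the second inequality of the lemma, with $b\ge1$.

Call a real linear form in the $\xi_\tau(\gp^\nu)$ \emph{standard} if it is supported on $\N\gp\le x_0$, $\nu\le\nu_0$ and has coefficients $O(\N\gp^{-\nu/2})$. For a standard $S$ put
\[
\Ex(S)=\prod_{i=0}^IE_{n_i}(S^{(i)}),\qquad E_n(t)=\sum_{h=0}^n\frac{t^h}{h!},\qquad n_i=2\lceil B_i^{4/5}\rceil,
\]
and $\Theta(S)=\Ex(S)e^{-S}$. Since the $n_i$ are even, $\Ex(S)>0$. The bound $\sum_{h>n}|t|^h/h!\le e^{e|t|-n}$ gives
\begin{equation}\label{theta}
|\Theta(S)-1|\le\prod_{i:\,S^{(i)}\ne0}\big(1+e^{4|S^{(i)}|-n_i}\big)-1 .
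\end{equation}

Consider the $O(i+1)$ standard forms
\begin{equation}\label{list}
P^{*(i)},\qquad U_h^{*(i)}\quad(0\le h\le i),\qquad 2^iT_{x_0}(\tau)^{(i)},
\end{equation}
for all $w^*$ and $\tau$. For $i<I$, let $\mathcal S_i$ be the set of their parts with $\nu=1$, and put
\[
Z_i=\sum_{S\in\mathcal S_i}\big(S/B_i^{3/4}\big)^{2\lfloor\vartheta B_i\rfloor},
\]
where $\vartheta>0$ is a small constant. An index $i<I$ is \emph{bad} for $\pi$ if $Z_i(\pi)>1$. Let $\GG$ be the set of $\pi$ with no bad index.

If $i$ is not bad, then all the forms \eqref{list} are $O(B_i^{3/4})$. Indeed, for $i<I$ the terms with $\nu\ge2$ contribute $O(1)$, and for $i=I$ the forms are trivially $O(\log\LL)$. By \eqref{theta}, on $\GG$ we have
\begin{equation}\label{good}
\Theta(P-P^*)=1+O(1/B),\qquad Y_{x_0}(\tau)\ll B+\sum_i2^{-i}B_i^{3/4}\ll B .
\end{equation}

Let $M=\EE(e^P)$, and define a tilted expectation by $\EE'(H)=\EE(e^PH)/M$. Distinct primes remain independent under $\EE'$. Since $P_\gp\ll\N\gp^{-1/2}$, condition (A3) gives
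\begin{equation}\label{tilt}
\EE'\xi_\tau(\gp)=\EE(\xi_\tau(\gp)P_\gp)+O(\N\gp^{-1})\ll\N\gp^{-1/2}.
\end{equation}
Finally, let $X$ be any real linear form with
\begin{equation}\label{test}
\sum_\gp\sup|X_\gp|^2\le1,\qquad\hgt(X)\le Q^{\eta/8},
\end{equation}
and put $\Delta=X-\EE'X$. We write $\|\cdot\|_p$ for the $L^p$-norm with respect to $\EE'$.

\begin{lem}\label{model}
For each fixed $p\ge1$, every standard $S$ and all $i<I$, we have
\begin{gather*}
\|\Theta(S)-1\|_p\ll1/B,\qquad \|\Delta\|_p\ll1,\\
\|e^{U^*_{i+1}-P^*}\|_p\le e^{O(i+1)},\qquad \|Z_i\|_p\le e^{-cB_i\log B_i},
\end{gather*}
with some $c>0$. Moreover $M\ge\LL^{-O(1)}$ and $M\asymp_B\mathcal M(w)$.
\end{lem}

\begin{proof}
Say that a sum $S=\sum S_\gp$ of local terms has \emph{size} $O(v)$ if
\[
\sum_\gp\big(\sup|S_\gp|^2+|\EE'S_\gp|\big)\ll v .
\]
The inequalities of Jensen and Hoeffding then give, for real $t$,
\begin{equation}\label{hoeff}
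\EE'e^{tS}=\exp\big(O((|t|+t^2)v)\big).
\end{equation}
By \eqref{tilt}, a linear form with coefficients $O(c_\gp\nu\,\N\gp^{-\nu/2})$, where $0\le c_\gp\le1$, has size $O(\sum c_\gp/\N\gp)$.

In particular, for standard $S$ and $i<I$, the form $S^{(i)}$ has size $O(1)$, so that $\|e^{4|S^{(i)}|}\|_p\ll1$. Also $e^{4|S^{(I)}|}\le\LL^{O(1)}\le e^{n_I/2}$. The first bound follows on expanding the product in \eqref{theta} and using independence. The second follows from Hoeffding's inequality.

For $U^*_{i+1}-P^*$ we may take $c_\gp=\min(1,\log\N\gp/\log x_{i+1})$ on $\N\gp\le x_0$. Its size is therefore $O(i+1)$, which gives the third bound.

For $S\in\mathcal S_i$ and $m=\lfloor\vartheta B_i\rfloor$, \eqref{hoeff} gives $\|S\|_{2mp}\ll\sqrt m$. Hence $\|Z_i\|_p\ll(i+1)(CmB_i^{-3/2})^m$, which gives the fourth.

Since $\EE P_\gp\ll\N\gp^{-1}$, we have $M\ge e^{\EE P}\ge\LL^{-O(1)}$. Finally $\mathcal M(w)/M=\EE'e^S$ with $S=\sum_{\N\gp\le Q}\log w_\gp-P$, and this $S$ has size $O(\log B)$.
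\end{proof}

We next record when the model may replace the family. We have
\[
\hgt(\Ex(S))\le\prod_ix_i^{O(\nu_0n_i)}=Q^{O(B^{-1/10})},\qquad \hgt(Z_i)\le Q^{O(\vartheta)} .
\]
Choose $\vartheta$ small and $B$ large so that both are at most $Q^{\eta/8}$. Let $H$ be a product of at most two factors $\Ex(S)$, at most one $Z_i$ and at most two factors $\Delta$. Then (A2) gives
\begin{equation}\label{transfer}
\Av(H)=\EE(H)+O(Q^{-\eta/4}).
\end{equation}

\begin{lem}\label{bad}
For each $w^*$ we have
\[
\Av\big(\delta(\pi\notin\GG)\,w^*\Ex(P-P^*)(1+\Delta^2)\big)\ll M/B .
\]
\end{lem}

\begin{proof}
Let $i$ be the largest bad index of $\pi$. The form $U^*_{i+1}$ involves only the blocks $h>i$, which are not bad. By \eqref{upper} and \eqref{theta}, it follows that $w^*\le e^{O(B_i)}\Ex(U^*_{i+1})Z_i$ at $\pi$. The right-hand side is non-negative on the whole family. Hence \eqref{transfer} bounds the average in question by
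\[
\sum_{i<I}e^{O(B_i)}\Big\{M\,\EE'\Big(e^{U^*_{i+1}-P^*}\Theta(U^*_{i+1})\Theta(P-P^*)Z_i(1+\Delta^2)\Big)+O(Q^{-\eta/4})\Big\}.
\]
By H\"older's inequality and Lemma \ref{model}, the main terms contribute at most $M\sum_i\exp(O(B_i)-cB_i\log B_i)\ll M/B$. The error terms contribute $o(M)$, because $B_I=o(\LL)$ and $M\ge\LL^{-O(1)}$.
\end{proof}

\begin{prop}\label{compare}
Put $R=\Ex(P)$. Uniformly for $X$ as in \eqref{test}, the following hold.
\begin{enumerate}
\item[(a)] $\Av(R)=M(1+O(1/B))$ and $\Av(R\Delta)\ll M/B$.
\item[(b)] $\Av(w(1+\Delta^2))\ll_BM$.
\item[(c)] If all $a_j>0$, then $w$ is non-degenerate.
\item[(d)] If all $a_j=\infty$, then $\Av(|w-R|(1+\Delta^2))\ll M/B$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{transfer}, $\Av(R\Delta^n)=M\EE'(\Theta(P)\Delta^n)+o(M)$ for $n=0,1,2$. Since $\EE'\Delta=0$, Lemma \ref{model} gives (a), and also $\Av(R(1+\Delta^2))\ll M$.

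Lemma \ref{bad} with $w^*=w$ and $w^*=1$ shows that the complement of $\GG$ contributes $O(M/B)$ to $\Av((w+R)(1+\Delta^2))$. On $\GG$, \eqref{good} gives
\begin{equation}\label{factor}
w=(1+O(1/B))\,R\prod_jz_j^{k_j},\qquad z_j=|L(\sigma_j,\pi,\tau_j)|\,e^{-P_{x_0}(\sigma_j,\tau_j)} .
\end{equation}
Apply Lemma \ref{approx} with $x=x_0$, so that $b\to a_j/B$ and $Y_{x_0}\ll B$. On $\GG$ we obtain
\begin{equation}\label{zj}
z_j\ll_B1,\qquad z_j\gg_B1\ \text{ if }a_j>0,\qquad z_j=1+O(1/B)\ \text{ if }a_j=\infty .
\end{equation}
Since $k_j<0$ implies $a_j=\infty$, and since $M\asymp_B\mathcal M(w)$, these three estimates give (b), (c) and (d) respectively.
\end{proof}

\subsection{Central values}\label{central}
In this subsection the family is $\Pi^*_{\rm cus}(l,\gq)$, and GRH is assumed. The central values are then non-negative.

\begin{prop}\label{lower}
Let $m\in\{1,2\}$ and $k>0$. Let $w$ be the product of $L(\frac12,\Sym^m\pi)^k$ and a weight with all $a_j>0$. Then $w$ is non-degenerate.
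\end{prop}

\begin{proof}
Take $w^\circ=L(\frac12,\Sym^m\pi)/L(1,\Sym^2\pi)$. We use the twisted first moments in \cite[Proposition 2.1]{WYZ} for $m=1$, and in \cite[\S1.1, Corollaries 2.9 and 2.11]{S} for $m=2$. They give $\Av(w^\circ)\asymp\LL^{m-1}$ and, for $\gq\nmid\ga$,
\[
\Av_{w^\circ}(\lambda_\pi(\ga))=\delta(\ga\text{ is an $m$th power})\Big(1+c_\gq\frac d{d\sigma}\Big)\N\ga^{-\sigma/m}\Big|_{\sigma=1/2}+O(\N\ga^{A'}Q^{-\eta'}).
\]
Here $A',\eta'>0$ are constants and $c_\gq\ll1/\LL$ is independent of $\ga$, with $c_\gq=0$ for $m=1$.

Before differentiation, the main term is the expectation of $\lambda_\pi(\ga)$ for the product of the probability measures $h_\gp(\sigma)\mu_{\rm ST}$, where
\[
h_\gp(\sigma)=(1-\N\gp^{-2\sigma})^{m-1}L_\gp(\sigma,\Sym^m).
\]
We have $h_\gp(\frac12)\mu_{\rm ST}=w_\gp^\circ\mu_\gp/\EE(w_\gp^\circ)$ and $\EE(w^\circ_\gp)=(1-\N\gp^{-2})(1-\N\gp^{-1})^{1-m}$. With $\gp$ restricted to $\N\gp\le x_0$, put
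\[
M^\circ=\prod_\gp\EE(w^\circ_\gp)\ll\LL^{m-1},\qquad S=\sum_\gp\log w_\gp^\circ-P^\circ,\qquad S'=\sum_\gp\frac{h_\gp'}{h_\gp}(\tfrac12).
\]
Both $S$ and $S'/\log x_0$ have size $O(1)$, uniformly in $B$. Also $c_\gq\log x_0\ll1/B$.

Expand $R'=\Ex(P-P^\circ)$ in Hecke eigenvalues as in Lemma \ref{hilbert}. For large $B$ we obtain
\begin{align*}
\Av_{w^\circ}(R')&=\frac M{M^\circ}\,\EE'\big(e^S\Theta(P-P^\circ)(1+c_\gq S')\big)+O(Q^{-\eta'/2})\\
&=\frac M{M^\circ}\big(\EE'e^S+O(1/B)\big).
\end{align*}
By \eqref{hoeff}, $\Av(w^\circ R')\gg M$ with a constant independent of $B$. Fix $B$ so large that, by Lemma \ref{bad}, at least half of this comes from $\GG$.

Let $z$ be the factor in \eqref{factor} belonging to $L(\frac12,\Sym^m\pi)$. On $\GG$ we have $w^\circ R'\asymp Rz$, by \eqref{good} and by \eqref{zj} for $L(1,\Sym^2\pi)$. Hence $\Av(\delta(\pi\in\GG)Rz)\gg M$. It follows that $\Av(\delta(\pi\in\GG)Rz^k)\gg_BM$, by H\"older's inequality if $k\ge1$ and by $z\ll_B1$ if $k<1$. The other factors in \eqref{factor} are $\gg_B1$, so $\Av(w)\gg_BM$.
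\end{proof}

\subsection{Values to the left of the critical line}
The next lemma is unconditional. First moments of this kind are known (see \cite{KR}), and we include the short proof of the version we need.

\begin{lem}\label{left}
Let $l\in\{6,8,10,14\}$ and $\sigma>0$. For $1\le m\le q$,
\[
\sum_{f\in H_l^*(q)}\omega_q(f)L(\sigma,f)\lambda_f(m)=m^{-\sigma}+O(m^{5/2}q^{-1}).
\]
\end{lem}

\begin{proof}
There are no cusp forms of level one in these weights. The Petersson formula, the trivial bound for Kloosterman sums and $J_{l-1}(x)\ll x^5$ therefore give
\[
\sum_{f\in H_l^*(q)}\omega_q(f)\lambda_f(m)\lambda_f(n)=\delta(m=n)+O\big((mn)^{5/2}q^{-5}\big).
\]
Let $Y=q^{8/7}$. Mellin inversion, a shift of the contour far to the left and the functional equation give
\[
L(\sigma,f)=\sum_n\lambda_f(n)n^{-\sigma}V(n/Y)+O(q^{-10}).
\]
The term $n=m$ gives $m^{-\sigma}$, and the errors total $O(m^{5/2}Y^{7/2}q^{-5})=O(m^{5/2}q^{-1})$.
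\end{proof}

\section{Weighted densities of low-lying zeros}\label{zeros}

Let $D(\pi,\phi)$ be formed with the zeros of $L(s,\pi,\tau_0)$. The explicit formula \cite[Theorem 5.12]{IK}, which does not require GRH, reads
\begin{equation}\label{explicit}
D(\pi,\phi)=\hat\phi(0)+c_\pi-\frac2\LL\sum_{\gp,\nu}\frac{\xi_{\tau_0}(\gp^\nu)\log\N\gp}{\N\gp^{\nu/2}}\,\hat\phi\Big(\frac{\nu\log\N\gp}\LL\Big).
\end{equation}
Here $c_\pi=o(1)$ uniformly, and $c_\pi$ depends on $\pi$ only through the conductor and the gamma factors.

\subsection{Non-negative weights}
Assume (A1)--(A3), and put $\beta=\min\{1,\eta/(8A(\tau_0)+8)\}$ and
\[
I_w(\phi)=\hat\phi(0)-\frac\epsilon2\phi(0)-\sum_jk_j\kappa(\tau_j)\int_\RR\hat\phi(u)e^{-a_j|u|}du .
\]

\begin{prop}\label{density}
Let $\supp\hat\phi\subset(-\beta,\beta)$. If $w$ is non-degenerate, then
\[
\limsup_{Q\to\infty}\Av_w\big(|D(\cdot,\phi)-I_w(\phi)|^2\big)\ll\|\phi\|_{1/2}^2 .
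\]
If all $a_j=\infty$, then $\Av_w(D(\cdot,\phi))\to\hat\phi(0)-\frac\epsilon2\phi(0)$.
\end{prop}

\begin{proof}
Let $X$ be the part of the last term of \eqref{explicit} with $\nu\le2$, including its sign. Then $D(\pi,\phi)=\hat\phi(0)+X+o(1)$ uniformly in $\pi$. The prime ideal theorem gives
\[
\limsup_{Q\to\infty}\sum_\gp\sup|X_\gp|^2\ll\|\phi\|_{1/2}^2 .
\]
The support condition gives $\hgt(X)\le Q^{\eta/8}$ for large $Q$. By homogeneity we may take $\|\phi\|_{1/2}$ to be a small fixed constant, so that \eqref{test} holds.

By \eqref{tilt} and (A3),
\begin{align*}
\EE'\xi_{\tau_0}(\gp)&=\sum_jk_j\kappa(\tau_j)\N\gp^{-\sigma_j}g\Big(\frac{B\log\N\gp}\LL\Big)+O(\N\gp^{-1}),\\
\EE'\xi_{\tau_0}(\gp^2)&=\epsilon+O(\N\gp^{-1/2}).
\end{align*}
Summing over $\gp$ by the prime ideal theorem, we find
\begin{equation}\label{centre}
D(\pi,\phi)=I_w(\phi)+\Delta+\sum_jk_j\kappa(\tau_j)\int_\RR\hat\phi(u)e^{-a_j|u|}\big(1-g(B|u|)\big)du+o(1).
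\end{equation}
The integrands are supported on $\frac1{2B}\le|u|\le\beta$, so the sum over $j$ is $O_B(\|\phi\|_{1/2})$. The first assertion follows from Proposition \ref{compare}(b) with $B$ fixed.

If all $a_j=\infty$, the sum over $j$ vanishes. Proposition \ref{compare}(a) and (d) give $\Av(w)=M(1+O(1/B))$ and $\Av(w\Delta)\ll M/B$. Thus $\limsup|\Av_w(D(\cdot,\phi))-I_w(\phi)|\ll1/B$, and we let $B\to\infty$.
\end{proof}

\begin{prop}\label{sumrule}
Let $w$ be non-degenerate. Suppose that, along some sequence, $\Av_w(D(\cdot,\phi))$ tends to a limit $\langle W_w,\phi\rangle$ whenever $\supp\hat\phi\subset(-\beta,\beta)$. Put $\phi_\lambda(x)=\phi(x/\lambda)$. Then
\[
\lim_{\lambda\to\infty}\Big\{\langle W_w,\phi_\lambda\rangle-\hat\phi_\lambda(0)+\frac\epsilon2\phi(0)\Big\}=-\phi(0)\sum_{a_j<\infty}k_j\kappa(\tau_j).
\]
\end{prop}

\begin{proof}
By Proposition \ref{density}, the map $\hat\phi\mapsto\langle W_w,\phi\rangle-I_w(\phi)$ extends to a bounded functional on $L^2(\RR,|u|du)$. The functions $\hat\phi_\lambda(u)=\lambda\hat\phi(\lambda u)$ have constant norm in this space, and their supports shrink to a point. They therefore tend weakly to $0$, so $\langle W_w,\phi_\lambda\rangle-I_w(\phi_\lambda)\to0$. It remains to note that $\int\hat\phi_\lambda(u)e^{-a|u|}du\to\phi(0)$ for finite $a$.
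\end{proof}

For $\supp\hat\phi\subset(-1,1)$ we have $\int\phi W_r=\hat\phi(0)-\frac{(-1)^r}2\phi(0)$. Hence, by Lemma \ref{hilbert}, Proposition \ref{density} proves parts (1) and (3) of Theorem \ref{main}. Propositions \ref{compare}(c) and \ref{lower} prove (2), and Proposition \ref{sumrule} proves (4).

The hypothesis of the next proposition is the Density Conjecture for $\phi$ with local conditions at finitely many primes, in line with the conjectures of \cite{SST}.

\begin{prop}\label{allsupp}
Let all $\sigma_j>\frac12$ be fixed, and let $\phi$ be any test function. Suppose that there is a constant $d$ with $\Av(H\,D(\cdot,\phi))\to d\,\EE(H)$ for every fixed polynomial $H$. Then $\Av_w(D(\cdot,\phi))\to d$.
\end{prop}

\begin{proof}
Choose a test function $\psi\ge0$ with $\psi\ge1$ on $[-1,1]$ and $\supp\hat\psi\subset(-\beta,\beta)$. Put $\phi^+(x)=\sum_{n\in\mathbb Z}\psi(x-n)\max_{|y-n|\le1}|\phi(y)|$. This is a test function with the same support property, and $|D(\pi,\phi)|\le D(\pi,\phi^+)$ by GRH. Apply to $\phi^+$ the formula \eqref{centre}, Proposition \ref{compare}(d), and Proposition \ref{density} for the weight $1$. With constants depending on $\phi$, we get
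\[
\Av\big(|w-R|(1+|D(\cdot,\phi)|)\big)\ll M/B,\qquad\Av(D(\cdot,\phi)^2)\ll1 .
\]

The series $\sum_\gp(\sup|P_\gp|^2+|\EE P_\gp|)$ now has a convergent majorant independent of $Q$ and $B$. Hence $M\asymp1$, each exponential moment of $P$ is bounded, and $e^P$ converges in $L^2(\EE)$ as $Q\to\infty$. Lemma \ref{model} gives $\EE((R-e^P)^2)\ll B^{-2}$. Since the variables are bounded, the limit of $e^P$ can be approximated in $L^2(\EE)$ by polynomials. So there is a polynomial $H$, independent of $Q$, with $\EE((R-H)^2)\ll B^{-2}$ for large $Q$. By (A2), the same bound holds for $\Av$.

The Cauchy--Schwarz inequality now gives $\Av(wD(\cdot,\phi))=d\,\EE(H)+O(1/B)$ and $\Av(w)=\EE(H)+O(1/B)\asymp1$. Let $B\to\infty$.
\end{proof}

\subsection{Signed weights}
We prove Theorem \ref{counter}. By Lemma \ref{left}, the weights have sum $1+O(1/q)$. The term $c_\pi$ in \eqref{explicit} is the same for all $f$, so it contributes $o(1)$. Because the weights change sign, we evaluate every prime power separately.

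The function $\xi_r(p^\nu)=X_r(2\cos\nu\theta_p)$ is a sum of $O(r)$ terms $\pm\lambda_f(p^n)$ with $n\le r\nu$. The support condition restricts us to $p^{\nu}\le q^{1/(3r)}$. The probability measure
\[
|1-p^{-\sigma}e^{i\theta}|^{-2}\mu_{\rm ST}=\sum_{n\ge0}p^{-n\sigma}X_n(2\cos\theta)\,\mu_{\rm ST}
\]
gives $X_n$ the mean $p^{-n\sigma}$. Let $b(p^\nu)$ be the mean of $\xi_r(p^\nu)$ for this measure. Lemma \ref{left} yields
\[
\Av_w(\xi_r(p^\nu))=b(p^\nu)+O(p^{5r\nu/2}q^{-1}).
\]
In \eqref{explicit}, the errors total $O(q^{(5r+1)/(6r)-1})=O(q^{-1/12})$.

We have $b(p)=p^{-r\sigma}$ and $|b(p^\nu)|\le r+1$, and \eqref{adams} gives $b(p^2)=(-1)^r+O(p^{-2\sigma})$. Therefore
\[
\Av_w(D(\cdot,\phi))=\int_\RR\phi W_r-\frac2\LL\sum_p\frac{\log p}{p^{1/2+r\sigma}}\,\hat\phi\Big(\frac{\log p}\LL\Big)+o(1).
\]
By the prime number theorem, the subtracted term tends to $0$ if $r\sigma>\frac12$, and to $2\int_0^\infty\hat\phi=\phi(0)$ if $r\sigma=\frac12$. It tends to $+\infty$ if $r\sigma<\frac12$, $\hat\phi\ge0$ and $\phi\neq0$. This proves Theorem \ref{counter}.\qed

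\appendix
\section{A counterexample with unrestricted support}\label{app}

Conjecture \ref{conj} may be read as assuming that both densities exist for all test functions. We show that it fails under this reading too. We use the family $\{\zeta(s+it)\}_{t\in[T,2T]}$ considered in \cite{BF,SS2}. Put
\[
D_T(t,\phi)=\sum_\gamma\phi\Big(\frac{\log T}{2\pi}(\gamma-t)\Big),\qquad
\Av_T(A)=\frac1T\int_\RR A(t)\,\Phi\Big(\frac tT\Big)dt .
\]
Here $\frac12+i\gamma$ runs over the non-trivial zeros of $\zeta$, and $\Phi\ge0$ is smooth, supported in $[1,2]$ and of integral $1$. We do not assume RH.

\begin{thm}\label{zeta}
Let $r\ge2$ be an integer and $w(t)=\zeta(\frac1{2r}+\frac{it}r)$. Then $\Av_T(w)\to1$ as $T\to\infty$, and for every test function $\phi$,
\begin{align*}
\Av_T(D_T(\cdot,\phi))&\to\int_\RR\phi(x)\,dx,\\
\Av_T(wD_T(\cdot,\phi))&\to\int_\RR\phi(x)\Big(1-\frac{\sin(2\pi x/r)}{2\pi x}\Big)dx .
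\end{align*}
\end{thm}

\begin{proof}
For $T\le t\le2T$, the explicit formula and Stirling's formula give
\[
D_T(t,\phi)=\hat\phi(0)\frac{\log(t/2\pi)}{\log T}-\frac1{\log T}\sum_n\frac{\Lambda(n)}{\sqrt n}\hat\phi\Big(\frac{\log n}{\log T}\Big)(n^{it}+n^{-it})+O(T^{-1}).
\]
The sum has $T^{O(1)}$ terms, and $\Av_T(n^{\pm it})\ll_NT^{-N}$ for $n\ge2$ and every $N$. This proves the unweighted limit.

Next we claim that
\begin{equation}\label{afe}
w(t)=\sum_mm^{-(1/2+it)/r}\,V\Big(\frac m{2T}\Big)+O_N(T^{-N}).
\end{equation}
With $T^2$ in place of $2T$, this follows from Mellin inversion and the functional equation. The difference between the two sums splits into smooth dyadic sums over $m\ge2T$. After Poisson summation, these have phases $-\frac tr\log x-2\pi hx$ with $h\in\mathbb Z$. The derivative is $\gg T/x$ in absolute value for $h=0$, and $\gg|h|$ otherwise. Repeated integration by parts proves \eqref{afe}.

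In particular $w(t)\ll T^{1-1/(2r)}$, so the error $O(T^{-1})$ above is harmless. For any smooth $\Psi$ supported in $[1,2]$, \eqref{afe} gives
\begin{align*}
J(y)&:=\frac1T\int_\RR w(t)y^{it}\Psi\Big(\frac tT\Big)dt\\
&=\sum_m m^{-1/(2r)}V\Big(\frac m{2T}\Big)\hat\Psi\Big(\frac T{2\pi r}\log\frac m{y^r}\Big)+O(T^{-N}).
\end{align*}
Fix $\varepsilon>0$. For positive integers $n$, the rapid decay of $\hat\Psi$ yields
\[
J(n)=\begin{cases}
n^{-1/2}\hat\Psi(0)+O(T^{-N})&(n^r\le T^{1-\varepsilon}),\\
O(n^{-1/2})&(T^{1-\varepsilon}<n^r\le8T),\\
O(T^{-N})&(n^r>8T),
\end{cases}
\]
and $J(1/n)\ll T^{-N}$ for $n\ge2$.

Take $n=1$, with $\Psi=\Phi$ and with $\Psi(u)=\Phi(u)\log(u/2\pi)$. This shows that $\Av_T(w)\to1$, and that the first term of $D_T$ contributes $\hat\phi(0)+o(1)$. The sum over $n$ contributes
\[
-\frac1{\log T}\sum_{n^r\le T^{1-\varepsilon}}\frac{\Lambda(n)}n\,\hat\phi\Big(\frac{\log n}{\log T}\Big)+O(\varepsilon)+o(1).
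\]
As $T\to\infty$ and then $\varepsilon\to0$, this tends to
\[
-\int_0^{1/r}\hat\phi(u)\,du=-\int_\RR\phi(x)\frac{\sin(2\pi x/r)}{2\pi x}\,dx .\qedhere
\]
\end{proof}

To obtain finite families, replace the measure $\Phi(t/T)\,dt/T$ by $\lfloor e^T\rfloor$ of its equally spaced quantiles. The integrands have total variation $T^{O_\phi(1)}$, so the limits are unchanged.

\end{document}
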